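\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\imi}{\mathbf{i}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}

\title{Convergence of ADI schemes with nonsmooth initial data:\\
failure of Rannacher time stepping at corners and a second-order remedy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For nonsmooth data, the Modified Craig--Sneyd and Hundsdorfer--Verwer schemes are usually preceded by a few implicit Euler steps, a technique known as Rannacher time stepping. We prove that this remedy fails in the presence of corners. On a square with Dirichlet conditions and any nonzero correlation, no fixed number of Euler steps yields order two in $L^2$, or even order one in the maximum norm, uniformly in the mesh width. We then introduce a start-up that costs one extra ADI step and needs no two-dimensional solve. With time step $\tau$, its temporal error at time $t$ is at most $C\tau^2/t^2$ for all data of unit $L^2$ norm. This holds for convection-diffusion equations with mixed derivative and variable coefficients, on arbitrary tensor grids, without any relation between time step and mesh width. By restarting we obtain order two for Dirac delta data in the maximum norm, up to the boundary. A variant satisfies the $L^2$ bound in every dimension.
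\end{abstract}

\section{Introduction}

In logarithmic variables, the value of an option on two assets solves a convection-diffusion equation
\begin{equation}\label{intropde}
u_t=a_{11}u_{x_1x_1}+2a_{12}u_{x_1x_2}+a_{22}u_{x_2x_2}+b_1u_{x_1}+b_2u_{x_2}-b_0u ,
\end{equation}
where $a_{12}$ reflects the correlation of the assets. Local volatility makes the coefficients variable, and knock-out barriers lead to Dirichlet conditions on a rectangle, see e.g.\ \cite{LGL}. The initial function is seldom smooth. Payoffs have kinks or jumps, they need not vanish at the barriers, and densities start from a Dirac delta.

After discretization in space, such problems are commonly integrated by \emph{Alternating Direction Implicit} (ADI) schemes, which require only tridiagonal solves. The standard choices are the \emph{Modified Craig--Sneyd} (MCS) scheme \cite{IHW09} and the \emph{Hundsdorfer--Verwer} (HV) scheme \cite{H02}. Their sharp von Neumann stability bounds for two-dimensional diffusion equations are given in \cite{IHM13}. In 't Hout and Wyns \cite{IHW16} proved second-order convergence of the MCS scheme uniformly in the mesh width, assuming stability, a smooth solution and the boundedness of certain matrices. For maximum-norm results on Douglas-type schemes see \cite{GH}. Space-time error bounds for other splitting schemes with data of low regularity are due to Zlotnik and Turetaev \cite{Z80,ZT87}.

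For the unsplit Crank--Nicolson scheme the question of nonsmooth data was settled by Rannacher \cite{R84}. After two initial implicit Euler steps, the error at time $t$ is $\cO(\tau^2/t^2)$ for all $L^2$ data, where $\tau$ is the time step. Giles and Carter \cite{GC06} treated Dirac data in one dimension. Wyns \cite{W15} extended their Fourier analysis to the MCS scheme, for constant coefficients on the whole plane and a uniform mesh width $h$ with $\tau/h$ fixed. He found that four half-steps of implicit Euler restore order two. To our knowledge, no counterpart of Rannacher's theorem has been available for the MCS or HV scheme when the coefficients vary, the grid is nonuniform or a boundary is present.

In the present paper we show that this counterpart is false for the usual start-up and true for a cheaper one.
\begin{itemize}
\item A \emph{split start-up}, costing one additional ADI step, gives the bound $C\tau^2/t^2$ for all $L^2$ data (Theorem~\ref{thm:L2}). The split operators need not commute, stability is not assumed, and $C$ is independent of the grid.
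\item Applied on geometrically graded time intervals, it gives the error $\cO(N^{-2})$ in the maximum norm for Dirac data, with $\cO(N)$ ADI steps (Theorem~\ref{thm:dirac}).
\item Consider a square, correlation $\rho\ne0$ and initial function $1$. With any fixed number of Rannacher steps, the order is at most $\beta/2$ in the maximum norm and at most $1+\beta/2$ in $L^2$, where $\beta=\pi/\arccos(-|\rho|)\in(1,2)$ (Theorem~\ref{thm:fail}). For the value $\rho=-0.7$ used in \cite{W15}, these numbers are about $0.67$ and $1.67$.
\item In any dimension, the $L^2$ bound holds for a variant of the HV scheme with $\cO(\log\log(1/h_{\min}))$ tridiagonal sweeps per step, $h_{\min}$ being the smallest mesh width (Theorem~\ref{thm:d}).
\end{itemize}

Our analysis views both schemes as the Crank--Nicolson scheme with a perturbed mass matrix. For the older ADI schemes this view is classical \cite{DD71}. The sensitivity of nonsmooth data estimates to such perturbations is known from mass lumping \cite{CLT}. We use the standard contour integral and duality techniques \cite{T06}. The new points are a sign property of the perturbation for the MCS and HV schemes, the choice of initial vector that makes duality applicable, the restarting argument and the corner obstruction.

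\section{The Modified Craig--Sneyd and Hundsdorfer--Verwer schemes}

Consider a semidiscrete system
\[
U'(t)=-AU(t)\quad(0\le t\le T),\qquad U(0)=v,\qquad A=A_0+A_1+A_2 .
\]
Here $A_0$ contains the mixed derivative and $A_1,A_2$ act in one direction each. Put $Z=\tau A$ and $Z_i=\tau A_i$, and let $\theta>0$. The MCS scheme reads
\[
\left\{\begin{array}{ll}
Y_0=U_{n-1}-ZU_{n-1},\\[2pt]
Y_i=Y_{i-1}-\theta Z_i(Y_i-U_{n-1}),& i=1,2,\\[2pt]
\widetilde Y_0=Y_0-\big(\theta Z_0+(\tfrac12-\theta)Z\big)(Y_2-U_{n-1}),\\[2pt]
\widetilde Y_i=\widetilde Y_{i-1}-\theta Z_i(\widetilde Y_i-U_{n-1}),& i=1,2,\\[2pt]
U_n=\widetilde Y_2 .
\end{array}\right.
\]
In the HV scheme the third and fourth lines are $\widetilde Y_0=Y_0-\frac12Z(Y_2-U_{n-1})$ and $\widetilde Y_i=\widetilde Y_{i-1}-\theta Z_i(\widetilde Y_i-Y_2)$.

Let $\nu=1$ for MCS and $\nu=2$ for HV, and define
\[
P=(I+\theta Z_1)(I+\theta Z_2),\qquad X=\theta^2Z_1Z_2,\qquad
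H=I+2\theta(Z_1+Z_2)-\tfrac12Z+\nu X .
\]
Elimination of the stages gives $U_n=RU_{n-1}$ with
\begin{equation}\label{RQ}
R=I-QZ,\qquad Q=P^{-1}HP^{-1}.
\end{equation}
Set $W=P-H=\frac12Z-\theta(Z_1+Z_2)-(\nu-1)X$. The operators $P$ and $H$ will be shown to be invertible. Since $PH^{-1}P=P+W+WH^{-1}W$, we have
\begin{equation}\label{K}
Q^{-1}=I+K+\tfrac12Z,\qquad K=(2-\nu)X+WH^{-1}W .
\end{equation}
Thus each scheme is exactly the Crank--Nicolson scheme for $(I+K)U'=-AU$.

We define the \emph{split start-up} by
\begin{equation}\label{start}
U_{1/2}=Qv,\qquad U_1=\tfrac12(I+R)U_{1/2},\qquad U_n=RU_{n-1}\quad(n\ge2),
\end{equation}
so that
\[
U_n=S_nv,\qquad S_n=\tfrac12R^{n-1}(I+R)Q .
\]
Formally this is Rannacher's method for the perturbed equation with initial condition $(I+K)U(0)=v$. An application of $Q$ costs one ADI step. Equivalently, one can apply the unmodified ADI scheme to $w'=-Aw+v$, $w(0)=0$, and take $U_n=(w_{n+1}-w_{n-1})/(2\tau)$. The averaging in \eqref{start} is related to Lindberg's smoothing of the trapezoidal rule \cite{L71}.

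\section{Model problem}

Let $\Omega\subset\mathbb R^d$ be a product of open intervals, bounded or not. We consider
\begin{equation}\label{pde}
u_t=\sum_{i,j=1}^da_{ij}u_{x_ix_j}+\sum_{i=1}^db_iu_{x_i}-b_0u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
The coefficients are real $C^2$ functions of $x$, bounded together with their derivatives up to order two. The matrix $a=(a_{ij})$ is symmetric, with $a\ge a_*I$ for some $a_*>0$.

Section~\ref{sec:disc}, Lemma~\ref{lem:A} and Subsection~\ref{sec:d} concern general $d$. Elsewhere $d=2$, and we assume that for some $\gamma$
\begin{equation}\label{theta}
\sup_\Omega\frac{|a_{12}|}{\sqrt{a_{11}a_{22}}}<\gamma<1,\qquad
\theta>\max\Big\{\frac14,\ \frac{1+\gamma}{4+2\sqrt\nu}\Big\}.
\end{equation}
This is the strict form of the necessary and sufficient von Neumann condition in \cite{IHM13}. For the MCS scheme it admits every $\theta\ge\frac13$, including the Craig--Sneyd value $\theta=\frac12$.

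\section{Discretization}\label{sec:disc}

Take any tensor grid that contains the finite endpoints of the intervals and has cell lengths between $h_{\min}>0$ and $h$. Grid functions are complex, square summable and zero on $\partial\Omega$. In one direction, with cell lengths $h_j$, put
\[
(\nabla u)_j=\frac{u_j-u_{j-1}}{h_j},\qquad(\mu u)_j=\frac{u_j+u_{j-1}}2 .
\]
Cells carry the weight $h_j$ and nodes the weight $(h_j+h_{j+1})/2$. Products of these weights define the inner product $(\cdot,\cdot)$, its norm $\|\cdot\|$ and the norm $\|\cdot\|_{L^1}$. With a subscript for the direction, $L_i=\nabla_i^*\nabla_i$ is the three-point formula for $-\partial_i^2$. The operator $D_i=\mu_i^*\nabla_i$ is the central difference $(u_{j+1}-u_{j-1})/(h_j+h_{j+1})$. We discretize \eqref{pde} by $A=A_0+\dots+A_d$ with
\[
A_0=-\sum_{i\ne j}a_{ij}D_iD_j,\qquad A_i=a_{ii}L_i-b_iD_i+b_0/d .
\]
On uniform grids these are the formulas of \cite{W15}.

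\emph{Throughout, $c$, $C$ and the constants in $\cO(\cdot)$ are positive and depend only on the bounds for the coefficients and on $a_*,\gamma,\theta,d,T$. We assume $h\le h_*$ and $\tau\le\tau_*\le1$, where $h_*,\tau_*$ depend on the same quantities. No relation between $\tau$, $h$ and $h_{\min}$ is imposed.}

Let $L=\sum_iL_i$ and
\[
\|u\|_1^2=((I+L)u,u),\qquad\|u\|_2=\|(I+L)u\|,\qquad|u|_\times=\|\nabla_1\nabla_2u\| .
\]
Difference operators in different directions commute. Hence $\|\nabla_i\nabla_ju\|\le\|u\|_2$ for $i\ne j$. Also $\|u\|_1^2\le\|u\|\|u\|_2$. Convexity and summation by parts give
\begin{equation}\label{jensen}
\|\mu_i\|\le1,\qquad D_i^*=-D_i,\qquad(gD_iu,D_iu)\le((\mu_ig)\nabla_iu,\nabla_iu)\quad\text{for }g\ge0 .
\end{equation}
In each direction we have the product rules
\begin{gather*}
\nabla(gu)=(\mu g)\nabla u+(\nabla g)\mu u,\qquad
L(gu)=gLu+uLg-2\mu^*(\nabla g\,\nabla u),\\
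(D(gu)-gDu)_j=\frac{h_{j+1}(\nabla g)_{j+1}u_{j+1}+h_j(\nabla g)_ju_{j-1}}{h_j+h_{j+1}},
\end{gather*}
where differences of a coefficient $g$ use its boundary values. For $g$ bounded in $C^2$ and $i\ne j$ they imply the commutator bounds
\begin{equation}\label{comm}
\|[D_i,g]u\|\le C\|u\|,\qquad\|[L_i,g]u\|+\|[D_iD_j,g]u\|\le C\|u\|_1 .
\end{equation}
For the last one, write $[D_iD_j,g]=D_i[D_j,g]+[D_i,g]D_j$.

Finally, let $d=2$. Summing the identity $\nabla_1\nabla_2(u^2)=2(\mu_1\mu_2u)\nabla_1\nabla_2u+2(\mu_2\nabla_1u)(\mu_1\nabla_2u)$ over the cells to the lower left of a node gives
\begin{equation}\label{agmon}
\|u\|_{L^\infty}^2\le2\|u\|\,|u|_\times+\|u\|_1^2 .
\end{equation}

The goal of the analysis is to bound the \emph{temporal error} $U_n-e^{-n\tau A}v$ uniformly in the grid.

\section{Analysis in Laplace space}

\subsection{The spatial operators}

\begin{lemma}\label{lem:A}
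For $0\le i\le d$,
\begin{equation}\label{Abounds}
\|(A_i-A_i^*)u\|\le C\|u\|_1,\qquad\|A_iu\|\le C\|u\|_2,\qquad|(A_iu,w)|\le C\|u\|_1\|w\|_1 .
\end{equation}
Moreover $\Re(Au,u)\ge c\|u\|_1^2-C\|u\|^2$ and $\|u\|_2\le C(\|Au\|+\|u\|)$. The same holds for $A^*$.
\end{lemma}

\begin{proof}
The bounds \eqref{Abounds} follow from \eqref{jensen} and \eqref{comm}. For $i\ge1$,
\begin{align}
(A_iu,w)&=\big(\nabla_iu,\nabla_i(a_{ii}w)-\mu_i(b_iw)\big)+(b_0u,w)/d\notag\\
&=((\mu_ia_{ii})\nabla_iu,\nabla_iw)+\cO\big((\|u\|+\|\nabla_iu\|)\|w\|\big).\label{form}
\end{align}
This uses only that the coefficients are bounded and that $a_{ii}$ is Lipschitz in $x_i$. Similarly,
\begin{equation}\label{form0}
(A_0u,u)=\sum_{i\ne j}(a_{ij}D_ju,D_iu)+\cO(\|u\|_1\|u\|).
\end{equation}
The sum is at least $-\sum_i((a_{ii}-a_*)D_iu,D_iu)$. Now \eqref{jensen} gives the lower bound for $\Re(Au,u)$.

Let $A^a=\sum_ia_{ii}L_i-\sum_{i\ne j}a_{ij}D_iD_j$ for a constant matrix $a$. Suppose $a=\xi\xi^\top$, fix $l$ and put $w=\sum_{j\ne l}\xi_jD_ju$. By \eqref{jensen},
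\[
\Re(A^au,L_lu)\ge\xi_l^2\|L_lu\|^2-2\xi_l\Re(D_lw,L_lu)+\|\nabla_lw\|^2\ge0 .
\]
By linearity the left side is nonnegative for every positive semidefinite $a$. Apply this to $a-a_*I$ and sum over $l$. It follows that $a_*\|Lu\|\le\|A^au\|$ whenever $a\ge a_*I$.

Take a smooth partition of unity $\sum_m\chi_m^2=1$ with bounded overlap and supports of diameter at most $\delta$, and let $h\le\delta$. Freezing the coefficients gives
\[
a_*\|L(\chi_mu)\|\le\|A(\chi_mu)\|+C\delta\|L(\chi_mu)\|+C\|\chi_mu\|_1 .
\]
Fix $\delta$ with $C\delta\le a_*/2$. Square, sum over $m$ and use \eqref{comm}, noting that the commutators are local. The result is $\|Lu\|\le C(\|Au\|+\|u\|_1)$. By \eqref{Abounds} this holds also for $A^*$. The inequality $\|u\|_1^2\le\|u\|\|u\|_2$ finishes the proof.
\end{proof}

By \eqref{form}, $\Re(A_iu,u)\ge-C\|u\|^2$ for $i\ge1$. Hence $P$ is invertible.

\begin{lemma}\label{lem:X}
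With $\bar a=(\mu_1\mu_2a_{11})(\mu_1\mu_2a_{22})$,
\[
(A_1A_2u,w)=(\bar a\nabla_1\nabla_2u,\nabla_1\nabla_2w)
+\cO\big(|u|_\times\|w\|_1+\|u\|_1|w|_\times+\|u\|_1\|w\|_1\big).
\]
\end{lemma}

\begin{proof}
Put $q=\nabla_1(a_{11}w)-\mu_1(b_1w)$. Then $\|q\|\le C\|w\|_1$, and $\nabla_2q$ differs from $(\mu_1\mu_2a_{11})\nabla_1\nabla_2w$ by $\cO(\|w\|_1)$ in norm. By \eqref{form} and \eqref{Abounds},
\[
(A_1A_2u,w)=(\nabla_1A_2u,q)+\cO(\|u\|_1\|w\|_1).
\]
The product rule gives $\nabla_1A_2u=\bar A_2\nabla_1u+A_2'\mu_1u$. Here $\bar A_2$ and $A_2'$ arise from $A_2$ by applying $\mu_1$ and $\nabla_1$, respectively, to its coefficients. The new coefficients are bounded and Lipschitz in $x_2$. Apply \eqref{form} in the second direction to both terms.
\end{proof}

\subsection{The perturbation of the mass matrix}

Define
\[
\|u\|_\tau^2=\|u\|^2+\tau\|u\|_1^2+\tau^2|u|_\times^2,\qquad
\|f\|_*=\sup_{w\ne0}\frac{|(f,w)|}{\|w\|_\tau},
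\]
and
\[
k(u)^2=(2-\nu)\tau^2|u|_\times^2+\|Wu\|_*^2+\tau^2\|u\|_1^2 .
\]
The next result says that $K$ is almost symmetric and nonnegative, with energy norm $k$.

\begin{proposition}\label{prop:K}
The operator $H$ is invertible. For every $\varepsilon>0$ and all sufficiently small $\tau$,
\begin{gather}
|(Ku,w)|\le Ck(u)k(w),\qquad k(u)\le C\tau\|u\|_2,\label{K1}\\
\Re(Ku,u)\ge ck(u)^2-C\tau^2\|u\|_1^2,\qquad
|\Im(Ku,u)|\le\varepsilon k(u)^2+C_\varepsilon\tau^2\|u\|_1^2,\label{K2}\\
\tau^2|u|_\times^2\le C\big(k(u)^2+k(u)\|u\|+\tau\|u\|_1^2\big).\label{K3}
\end{gather}
\end{proposition}

\begin{proof}
Let $p_i=((\mu_ia_{ii})\nabla_iu,\nabla_iu)$ and $p_{12}=(\bar a\nabla_1\nabla_2u,\nabla_1\nabla_2u)$, and put
\[
q_1=\|u\|^2+\nu\theta^2\tau^2p_{12},\qquad q_2=(2\theta-\tfrac12)\tau(p_1+p_2),\qquad q_0=\tfrac12|(Z_0u,u)| .
\]
The sum $q_1+q_2$ is equivalent to $\|u\|_\tau^2$. By \eqref{form} and Lemma~\ref{lem:X},
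\[
(Hu,u)=q_1+q_2-\tfrac12(Z_0u,u)+\cO(\sqrt\tau\|u\|_\tau^2).
\]
We bound $q_0$ in two ways. For $h\le h_*$ we have $\mu_1\mu_2(a_{12}^2)\le\gamma^2\bar a$. So \eqref{jensen} gives $q_0\le\gamma\tau p_{12}^{1/2}\|u\|$, and hence $2\sqrt\nu\,\theta q_0\le\gamma q_1$. Next, \eqref{form0} and \eqref{jensen} give $(4\theta-1)q_0\le\gamma q_2+C\sqrt\tau\|u\|_\tau^2$. Add these two inequalities. Since $(4+2\sqrt\nu)\theta-1>\gamma$, we obtain the first of the bounds
\begin{equation}\label{H}
\Re(Hu,u)\ge c\|u\|_\tau^2,\qquad|\Im(Hu,u)|\le C\sqrt\tau\|u\|_\tau^2,\qquad|(Hu,w)|\le C\|u\|_\tau\|w\|_\tau .
\end{equation}
The other two follow from Lemmas~\ref{lem:A} and~\ref{lem:X}. Hence $H$ is invertible and $\|H^{-1}f\|_\tau$ is equivalent to $\|f\|_*$. Substituting $u=H^{-1}f$ shows that $H^{-1}$ satisfies \eqref{H} with $\|\cdot\|_*$ in place of $\|\cdot\|_\tau$.

Inequality \eqref{K3} is trivial for $\nu=1$. For $\nu=2$ we have $X=\frac12Z-\theta(Z_1+Z_2)-W$, so
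\[
c\tau^2|u|_\times^2\le\Re(Xu,u)+C\tau^2\|u\|_1^2\le k(u)\|u\|_\tau+C\tau\|u\|_1^2 .
\]
Young's inequality yields \eqref{K3}.

Lemmas~\ref{lem:A} and~\ref{lem:X} give $\|Wu\|_*\le C\tau\|u\|_2$, which proves the second part of \eqref{K1}. They also give
\[
\|(W^*-W)u\|_*\le C\big(\tau\|u\|_1+\tau^{3/2}|u|_\times\big)\le\varepsilon k(u)+C_\varepsilon\tau\|u\|_1 ,
\]
where the last step uses \eqref{K3} multiplied by $\tau$. Now write
\[
(Ku,w)=(2-\nu)(Xu,w)+(H^{-1}Wu,Ww)+(H^{-1}Wu,(W^*-W)w).
\]
Each term is $\cO(k(u)k(w))$. For $w=u$, the first two terms together equal a real number not less than $c\,(k(u)^2-\tau^2\|u\|_1^2)$, up to $\cO(\sqrt\tau k(u)^2+\tau\|u\|_1k(u))$. The third term is at most $Ck(u)(\varepsilon k(u)+C_\varepsilon\tau\|u\|_1)$ in modulus. Young's inequality gives \eqref{K2}, after renaming $\varepsilon$.
\end{proof}

\subsection{The resolvent}

Let
\[
G(z)=(z(I+K)+A)^{-1},\qquad G_0(z)=(z+A)^{-1}.
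\]
We write $s=\tau z/2$, $\sigma=\min\{|s|,1/|s|\}$ and
\[
m_t(v)=\min\{\|v\|,\ t\|v\|_2\}.
\]

\begin{proposition}\label{prop:G}
There is a constant $\omega\ge1$ such that $G(z)$ and $G_0(z)$ exist for
\begin{equation}\label{region}
|\arg z|\le3\pi/4,\qquad\omega\le|z|\le4/(\omega\tau^2).
\end{equation}
If in addition $t\ge\tau$ and $|z|\ge1/t$, then $e=(G(z)-G_0(z))v$ satisfies
\[
\|e\|\le C\tau\sigma\,m_t(v),\qquad\|e\|_1\le C(\tau\sigma)^{1/2}m_t(v),\qquad k(e)\le C\tau\,m_t(v).
\]
\end{proposition}

\begin{proof}
Let $\phi=\arg z$, so that $\cos(\phi/2)\ge\cos(3\pi/8)>0$. Lemma~\ref{lem:A} and \eqref{K2}, with a small fixed $\varepsilon$, give
\begin{equation}\label{coer}
\Re\,\mathrm e^{-\imi\phi/2}\big((z(I+K)+A)u,u\big)\ge c\big(|z|\|u\|^2+|z|k(u)^2+\|u\|_1^2\big)-C\|u\|^2-C|z|\tau^2\|u\|_1^2 .
\end{equation}
For large $\omega$ the last two terms can be absorbed in the region \eqref{region}. Hence $G$ exists and
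\begin{equation}\label{Gb}
|z|\|Gf\|+|z|^{1/2}\|Gf\|_1\le C\|f\| .
\end{equation}
The same argument applies to $G_0$ and $G_0^*$, and then needs no upper bound on $|z|$. Since $AG_0=I-zG_0=G_0A$, Lemma~\ref{lem:A} gives
\begin{equation}\label{G0}
\|G_0f\|_2\le C\min\{\|f\|,\ |z|^{-1}\|f\|_2\},\qquad\|G_0^*f\|_2\le C\|f\| .
\end{equation}

We have $(z(I+K)+A)e=-zKG_0v$. Testing with $e$ and using \eqref{coer} and \eqref{K1}, we find
\begin{equation}\label{energy}
\|e\|+k(e)+|z|^{-1/2}\|e\|_1\le Ck(G_0v)\le C\tau\min\{\|v\|,|z|^{-1}\|v\|_2\}\le C\tau\,m_t(v).
\end{equation}
This proves the third assertion, and the second if $|s|\le1$. Next, $e=-zG_0KGv$, so for all $f$
\[
|(e,f)|=|z|\,|(KGv,G_0^*f)|\le C|z|\big(k(e)+k(G_0v)\big)k(G_0^*f)\le C|z|\tau^2m_t(v)\|f\| .
\]
This proves the first assertion if $|s|\le1$.

If $|s|\ge1$, then $\tau\sigma=2/|z|$. The quantity $|z|\|e\|+|z|^{1/2}\|e\|_1$ is at most $C\|v\|$ by \eqref{Gb}. It is also at most $C\tau\|v\|_2\le Ct\|v\|_2$ by \eqref{energy}. This gives the remaining cases.
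\end{proof}

\section{Analysis in physical space}

\subsection{The split start-up}

\begin{theorem}\label{thm:L2}
Consider the MCS or HV scheme under condition \eqref{theta}, with the start-up \eqref{start}. For all $n\ge1$ with $t=n\tau\le T$ and all $v$,
\begin{equation}\label{main}
\|S_nv-e^{-tA}v\|\le C\,\frac{\tau^2}{t^2}\,m_t(v)\le C\,\frac{\tau^2}{t^2}\,\|v\|
\end{equation}
and
\begin{equation}\label{mainmax}
\|S_nv-e^{-tA}v\|_{L^\infty}\le C\,\frac{\tau}{t^{3/2}}\,m_t(v).
\end{equation}
The same bounds hold for $S_n^*-e^{-tA^*}$.
\end{theorem}

\begin{proof}
We may assume $\omega\tau\le1$. Put $\delta=\max\{\omega\tau/2,1/(2n)\}$, so that $\delta\le\frac12$ and $n\delta\le C$. Let $\Gamma$ be the clockwise boundary of
\[
\{s:\ \delta\le|s|\le1/\delta,\ |\arg s|\le3\pi/4\}.
\]
Proposition~\ref{prop:G} applies on this set, and $s=1$ is an interior point. With $\zeta=(1+s)/(1-s)$, formulas \eqref{RQ} and \eqref{K} give
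\[
G(z)=\tfrac\tau2(\zeta+1)(\zeta-R)^{-1}Q,\qquad d\zeta=\tau(1-s)^{-2}dz .
\]
A small clockwise loop around $s=1$ corresponds to a large counterclockwise loop in $\zeta$. Hence, by Cauchy's theorem,
\begin{equation}\label{rep}
S_n=\frac1{2\pi\imi}\int_\Gamma\kappa_n(s)G(z)\,dz,\qquad\kappa_n(s)=\frac{\zeta^{n-1}}{(1-s)^2}.
\end{equation}
On the rays of $\Gamma$,
\[
|\zeta|^2=\frac{1-\sqrt2\sigma+\sigma^2}{1+\sqrt2\sigma+\sigma^2}\le e^{-c\sigma},\qquad|1-s|^{-2}|ds|\le C|d\sigma| .
\]
On the two arcs $|\zeta|^{n-1}\le C$, and the integral of $|1-s|^{-2}|ds|$ is at most $C\delta$. Therefore
\begin{equation}\label{int}
\int_\Gamma|\kappa_n(s)|\,\sigma^p\,|dz|\le C\tau^{-1}n^{-1-p}\qquad(0\le p\le1).
\end{equation}

Let $S_n^0$ be the integral \eqref{rep} with $G_0$ in place of $G$. Put $F=(S_n-S_n^0)v$ and $m=m_t(v)$. Proposition~\ref{prop:G} and \eqref{int} give $k(F)\le Cn^{-1}m$ and the first two of the bounds
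\begin{equation}\label{three}
\|F\|\le Cn^{-2}m,\qquad\|F\|_1\le Ct^{-1/2}n^{-1}m,\qquad|F|_\times\le Ct^{-1}m .
\end{equation}
The third then follows from \eqref{K3}.

It remains to consider $F^0=(S_n^0-e^{-tA})v$, the error of the classical unsplit method. We include the standard argument. The operator $e^{-tA}$ is the integral of $(2\pi\imi)^{-1}e^{2ns}G_0(z)\,dz$ over the inner arc of $\Gamma$ and the two rays, prolonged to infinity. In this integral and in that for $S_n^0$, the function $v/z$ contributes $v$. So in the difference $F^0$ we may replace $G_0v$ by $G_0v-v/z=-G_0Av/z$. As $|z|\ge1/t$, one of these two choices, say $g(z)$, satisfies
\[
|z|\|g(z)\|+\|g(z)\|_2\le Cm .
\]
We have $\kappa_n=\zeta^n/(1-s^2)$ and $\zeta=e^{2s}+\cO(|s|^3)$. Hence $|\kappa_n-e^{2ns}|\le C\sigma^2e^{-cn\sigma}$ on the common part $|s|\le1$ of the two contours. On the remaining parts use \eqref{int} and $|e^{2ns}|\le e^{-n|s|}$. This gives $\|F^0\|\le Cn^{-2}m$ and $\|F^0\|_2\le Ct^{-1}m$. So $F^0$ also satisfies \eqref{three}. Now \eqref{main} follows, and \eqref{agmon} gives \eqref{mainmax}.

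Since $Q^*R^*=(I-Q^*Z^*)Q^*$, the operator $S_n^*$ is formed from $A^*,K^*$ in the same way as $S_n$ from $A,K$. The estimates of Lemma~\ref{lem:A} and Proposition~\ref{prop:K} hold for this pair too.
\end{proof}

The contour integral for the semigroup and \eqref{agmon} also give the usual smoothing bounds
\begin{equation}\label{smooth}
\|e^{-tA}v\|+t\|e^{-tA}v\|_2+t^{1/2}\|e^{-tA}v\|_{L^\infty}\le C\|v\|\qquad(0<t\le T),
\end{equation}
and likewise for $A^*$.

\subsection{Dirac data and the maximum norm}

Let $N=2^J$. For $0\le j\le J$ put
\[
n_j=2^{J-j},\qquad T_j=32^{-j}T_0,\qquad\text{where }T_0+\dots+T_J=T/2 .
\]
Let $\Phi_j$ be the operator $S_{n_j}$ with time step $T_j/n_j$, and define
\[
\Psi_N=\Phi_J\cdots\Phi_1\Phi_0\,\Phi_0\Phi_1\cdots\Phi_J .
\]
Thus the procedure \eqref{start} is restarted on time intervals that shrink towards both ends of $[0,T]$. The total cost is $4N+2\log_2N$ ADI steps.

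\begin{theorem}\label{thm:dirac}
Under condition \eqref{theta} and for $N\ge T/\tau_*$,
\[
\|\Psi_Nv-e^{-TA}v\|_{L^\infty}\le CN^{-2}\|v\|_{L^1}.
\]
In particular, for a discrete Dirac delta at any node, the error is $\cO(N^{-2})$ at every node.
\end{theorem}

\begin{proof}
Write $\|\cdot\|_{2,\infty}$ for the operator norm from $L^2$ to $L^\infty$. Put $E_j=e^{-T_jA}$, $\Pi_j=\Phi_J\cdots\Phi_j$ and $g_j=T_j^{1/2}\|\Pi_j\|_{2,\infty}$, with $\Pi_{J+1}=I$ and $g_{J+1}=1$. Then
\[
(\Pi_j-E_J\cdots E_j)v=\sum_{i=j}^J\Pi_{i+1}(\Phi_i-E_i)v_i,\qquad v_j=v,\quad v_i=E_{i-1}\cdots E_jv .
\]
By \eqref{smooth}, $m_{T_i}(v_i)\le C(T_i/T_j)\|v\|$. Apply \eqref{main} to the terms with $i<J$. Apply \eqref{mainmax} to the term $i=J$, where $n_J=1$. This gives
\begin{equation}\label{rec}
T_j^{1/2}\|\Pi_j-E_J\cdots E_j\|_{2,\infty}\le C\sum_{i=j}^Jg_{i+1}\,n_i^{-2}\,(T_i/T_j)^{1/2}.
\end{equation}
With \eqref{smooth} it follows that $g_j\le C+C\sum_{i\ge j}n_i^{-2}g_{i+1}$. Since $\sum_in_i^{-2}\le\frac43$, the discrete Gronwall lemma gives $g_j\le C$.

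Take $j=0$ in \eqref{rec}. As $n_i^{-2}(T_i/T_0)^{1/2}=N^{-2}2^{-i/2}$ and $T_0\ge T/4$, we obtain
\[
\|\Phi_J\cdots\Phi_0-e^{-TA/2}\|_{2,\infty}\le CN^{-2}.
\]
The same proof applies to $\Phi_J^*\cdots\Phi_0^*$. By duality, $\Phi_0\cdots\Phi_J-e^{-TA/2}$ has norm at most $CN^{-2}$ from $L^1$ to $L^2$. By \eqref{smooth}, $e^{-TA/2}$ is bounded from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$. Multiplying the two halves completes the proof.
\end{proof}

\subsection{Failure of Rannacher time stepping}

Let $\Omega=(0,1)^2$ and $0<|\rho|<1$, and consider
\begin{equation}\label{notouch}
u_t=-\cA u:=u_{x_1x_1}+2\rho u_{x_1x_2}+u_{x_2x_2},\qquad u|_{\partial\Omega}=0,\qquad u(\cdot,0)=1 .
\end{equation}
This is a model for a no-touch option on two assets, cf.\ \cite{LGL}. Take a uniform grid of width $h$, let $v=1$ at the interior nodes and put $\tau=T/N$. Replacing the first $N_0$ steps by $2N_0$ half-steps of implicit Euler, as in \cite{W15}, gives
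\[
U_N=R^{N-N_0}(I+\tfrac12Z)^{-2N_0}v .
\]
In this subsection constants may also depend on $\rho$ and $N_0$.

\begin{theorem}\label{thm:fail}
Consider the MCS or HV scheme under condition \eqref{theta}. Fix any $N_0\ge1$ and let $\beta=\pi/\arccos(-|\rho|)$. There are $c,c_0>0$ such that, for all sufficiently small $\tau$ and all $h\le c_0\tau$,
\[
\|U_N-e^{-TA}v\|_{L^\infty}\ge c\,\tau^{\beta/2},\qquad\|U_N-e^{-TA}v\|\ge c\,\tau^{1+\beta/2}.
\]
The same bounds hold for the total error $U_N-u(\cdot,T)$.
\end{theorem}

The theorem includes refinement with any sufficiently large fixed ratio $\tau/h$. The mechanism is as follows. The Euler steps create a corner singularity of size $(|x|/\sqrt\tau)^\beta$. At distances well below $\tau$ from the corner, the ADI steps cannot remove it by time $T$.

By reflection we may assume $\rho>0$. Put $\alpha=\arccos(-\rho)$ and
\[
\psi(x)=\Im\,(x_1+e^{\imi\alpha}x_2)^\beta .
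\]
In the complex variable $x_1+e^{\imi\alpha}x_2$, the operator $\cA$ is a multiple of the Laplacian. So $\cA\psi=0$, and $\psi$ is positive in the open quadrant and zero on the axes. Since $1<\beta<2$, the derivative $\partial_1^2\partial_2^2\psi$ is analytic and not identically zero. Fix a real smooth function $\varphi$, compactly supported in the open unit quarter disc, with $\int\psi\,\partial_1^2\partial_2^2\varphi=1$.

Let $y_0=1$, and let $y_j$ solve $y_j+\frac\tau2\cA y_j=y_{j-1}$ in $\Omega$ with zero boundary values. Let $d_\tau(x)$ be the minimum of $\sqrt\tau$ and the distance from $x$ to the corners.

\begin{lemma}\label{lem:corner}
For fixed $j\ge1$ and $l\ge0$, the derivatives of order $l$ satisfy
\begin{equation}\label{der}
|\partial^ly_j|\le C\tau^{-\beta/2}d_\tau^{\beta-l}.
\end{equation}
If $r/\sqrt\tau$ is sufficiently small, then
\[
\int y_j(rx)\,\partial_1^2\partial_2^2\varphi(x)\,dx\ge c\,(r/\sqrt\tau)^\beta .
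\]
\end{lemma}

\begin{proof}
We use the maximum principle, Hopf's lemma and the local gradient and Schauder estimates \cite{GT}. Rescale lengths by $\sqrt\tau$, so that $\tau=1$ and the square has side at least $4$. By the maximum principle $0\le y_j\le y_{j-1}\le1$, and so $0\le\cA y_j\le2$.

On the unit quarter circle, $\psi$ and $x_1x_2$ are both comparable to the distance to the axes. There $y_j\le Cx_1x_2$ by the boundary gradient estimate. Also, $y_j$ dominates the corresponding function on $(0,4)^2$. Hence Hopf's lemma gives $y_j\ge c\psi$ on the quarter circle. Since $\cA(x_1x_2)=-2\rho$, comparison yields
\[
c\psi\le y_j\le C\psi-x_1x_2/\rho\le C\psi
\]
in the quarter disc. The opposite corner is symmetric. At the other two corners, reflection changes the sign of $\rho$, and $Cx_1x_2$ is an upper barrier in local coordinates. This proves \eqref{der} for $l=0$. The disc of radius $d_\tau(x)/2$ about $x$ meets at most one side. Scaled Schauder estimates on these discs and induction on $j$ give \eqref{der} for all $l$.

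Consider any sequence with $r\to0$, the side of the square being allowed to vary. By \eqref{der}, a subsequence of $r^{-\beta}y_j(r\,\cdot)$ converges locally in the open quadrant, with derivatives, to a function $w$. It satisfies $\cA w=0$ and $c\psi\le w\le C\psi$. In the variable $(x_1+e^{\imi\alpha}x_2)^\beta$, it is harmonic on the upper half-plane, zero on the real axis and of linear growth. Odd reflection and Liouville's theorem give $w=\kappa\psi$ with $\kappa\ge c$. The second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
\emph{Step 1: the operator $B=Q^{-1}$.}
For problem \eqref{notouch}, the operators $A,X,H,W$ are symmetric and $A,X,H$ are positive definite. Thus $K\ge0$, and \eqref{K2}, \eqref{K3} give $(Bu,u)\ge c\|u\|_\tau^2$.

The operator $V=P-H/\nu$ is a linear combination of $I,Z_0,Z_1,Z_2$, and $B=H/\nu^2+2V/\nu+VH^{-1}V$. Hence $B=X/\nu+B'$, where, with $\langle u\rangle=\|u\|+\sqrt\tau\|u\|_1$,
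\begin{equation}\label{Bprime}
|(B'u,w)|\le C\langle u\rangle\langle w\rangle,\qquad\|B'u\|\le C(\|u\|+\tau\|u\|_2).
\end{equation}
The first bound follows from \eqref{H} and $\|Vu\|_*\le C\langle u\rangle$. It also shows that $(Bu,u)\le C\|u\|_\tau^2$.

For the second bound, note that $H+\frac12Z_0$ is a function of $L_1,L_2$. It dominates both $c(I+\tau L)$ and $\gamma\tau(L_1L_2)^{1/2}$. Since $\|\frac12Z_0u\|\le\rho\tau|u|_\times$ and $\rho<\gamma$, we get $\|Hu\|\ge c\|(I+\tau L)u\|$. So $\|VH^{-1}\|\le C$, as required.

Choose an eigenbasis of $R$ that is orthonormal for $(B\cdot,\cdot)$, with eigenvalues $\lambda_i$. As $Z=B(I-R)$ and $I+K=\frac12B(I+R)$, we have $|\lambda_i|<1$. If $u$ has coefficients $u_i$, then
\begin{equation}\label{spec}
\cN(u)^2:=\|A^{-1/2}Bu\|^2=\sum_i\frac{\tau|u_i|^2}{1-\lambda_i},\qquad
\sum_i\frac{2|u_i|^2}{1+\lambda_i}=((I+K)^{-1}Bu,Bu)\le\|Bu\|^2 .
\end{equation}
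The operator $R$ is a contraction for each of the norms $\cN$, $\|A^{1/2}\cdot\|$ and $\|B^{1/2}\cdot\|$.

\smallskip
\emph{Step 2: a functional that detects the singularity.}
Let $0<\varepsilon\le\frac14$, $r=\varepsilon\tau$ and $h\le r$. All constants below are independent of $\varepsilon$. Put
\[
\varphi_r=r^2\varphi(\cdot/r),\qquad\ell(u)=(u,L_1L_2\varphi_r).
\]
This functional involves only nodes within distance $\tau$ of the origin. By scaling and summation by parts,
\begin{equation}\label{ell}
|\ell(u)|\le C\min\{\|u\|_{L^\infty},\ r^{-1}\|u\|,\ r|u|_\times\}.
\end{equation}
Next, $\langle u\rangle^2\le C(Bu,u)\le C\cN(u)\|u\|_1$, so $\sqrt\tau\langle u\rangle\le C\cN(u)$. Also $\|\varphi_r\|_1\le Cr^2$ and $\langle\varphi_r\rangle\le C\sqrt\tau r^2$. The identity $\nu^{-1}\theta^2\tau^2\ell(u)=(Bu,\varphi_r)-(B'u,\varphi_r)$ now gives
\begin{equation}\label{ellN}
|\ell(u)|\le C\varepsilon^2\cN(u).
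\end{equation}
Let $y=y_{2N_0}$, restricted to the grid. By \eqref{der}, $\ell(y)$ differs from the integral in Lemma~\ref{lem:corner} by $\cO((h/r)(r/\sqrt\tau)^\beta)$. Hence, for small $\tau$ and $h/r$,
\begin{equation}\label{lower}
\ell(y)\ge c\,\varepsilon^\beta\tau^{\beta/2}.
\end{equation}

\smallskip
\emph{Step 3: decomposition of the damped data.}
At the interior nodes,
\[
|(A-\cA)y_j|\le Ch^2\tau^{-\beta/2}d_\tau^{\beta-4}.
\]
Within distance $4h$ of a corner this follows from \eqref{der} with $l=0,2$, and elsewhere from Taylor's formula. The norm of this truncation error is at most $C(\tau^{-\beta/2}h^{\beta-1}+h^2\tau^{-2})$. The errors $e_j=(I+\frac12Z)^{-j}v-y_j$ satisfy $(I+\frac12Z)e_j=e_{j-1}-\frac\tau2(A-\cA)y_j$ with $e_0=0$. By Lemma~\ref{lem:A}, the error $e=e_{2N_0}$ therefore obeys
\begin{equation}\label{eb}
\|e\|_\tau\le C(\|e\|+\tau\|e\|_2)\le C(h/\tau)^{\beta-1}\tau^{\beta/2}.
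\end{equation}

Let $\chi$ be a smooth cutoff at scale $\tau$, equal to $1$ within distance $\tau$ of the corners and to $0$ beyond distance $2\tau$. Write $y=y'+y''$ with $y''=\chi y$. Then $\ell(y'')=\ell(y)$ and $\|y''\|_1\le C\tau^{\beta/2}$.

The function $y'$ satisfies \eqref{der}. As $\beta>1$, this gives $\|y'\|+\tau\|y'\|_2\le C$, and so $\|B'y'\|\le C$. Further,
\[
|Xy'|\le C\tau^{2-\beta/2}d_\tau^{\beta-4},\qquad Xy'=0\ \text{ where }d_\tau<\tau/2 .
\]
Let $g$ be the restriction of $Xy'/\nu$ to $\{d_\tau<\sqrt\tau\}$, and put $f=By'-g$. Then $\|f\|\le C$. The discrete Hardy inequality $\|w/\min\{x_1,1-x_1\}\|\le C\|\nabla_1w\|$ and $\beta<2$ give
\[
\|A^{-1/2}g\|\le C\|d_\tau g\|\le C\tau^{2-\beta/2}\Big(\int_{\tau/2}^\infty\xi^{2\beta-5}\,d\xi\Big)^{1/2}\le C\tau^{\beta/2}.
\]

\smallskip
\emph{Step 4: conclusion.}
Let $n=N-N_0\ge N/2$. Since $y'=Q(f+g)$,
\[
U_N=y''+\Big[(R^n-I)y''+R^nQg+\tfrac12R^n(I-R)Qf\Big]+S_{n+1}f+R^ne .
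\]
By \eqref{spec}, the three terms in brackets satisfy
\begin{gather*}
\cN((R^n-I)y'')\le n\tau\|A^{1/2}y''\|\le C\tau^{\beta/2},\qquad
\cN(R^nQg)\le\|A^{-1/2}g\|\le C\tau^{\beta/2},\\
\cN\big(\tfrac12R^n(I-R)Qf\big)^2\le\tfrac\tau8\max_{|\lambda|\le1}\lambda^{2n}(1-\lambda^2)\,\|f\|^2\le C\tau^2 .
\end{gather*}
By \eqref{ellN}, they contribute at most $C\varepsilon^2\tau^{\beta/2}$ to $|\ell(U_N)|$. By \eqref{three}, for $F$ and $F^0$, and by \eqref{smooth}, we have $|S_{n+1}f|_\times+|e^{-TA}v|_\times\le C$. So $\ell$ is $\cO(\tau)$ on these two vectors. Finally, $|\ell(R^ne)|\le C\varepsilon\|R^ne\|_\tau\le C\|e\|_\tau$. Together with \eqref{lower} and \eqref{eb} this yields
\[
\ell(U_N-e^{-TA}v)\ge\tau^{\beta/2}\Big(c\,\varepsilon^\beta-C\varepsilon^2-C(h/\tau)^{\beta-1}-C\tau^{1-\beta/2}\Big).
\]
Recall that $1<\beta<2$. Choose first $\varepsilon$, then $c_0$ and then $\tau$ small. The right side is then at least $c\tau^{\beta/2}$, and \eqref{ell} gives both bounds.

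For the total error, comparison with the half-plane solution gives $0\le u(x,T)\le\operatorname{erf}(x_1/(2\sqrt T))$. Hence $\ell(u(\cdot,T))=\cO(\tau)$, and the same argument applies.
\end{proof}

For the same problem, the split start-up has temporal error $\cO(\tau^2)$ in $L^2$. Its restarted form has temporal error $\cO(N^{-2})$ in the maximum norm.

\subsection{Higher dimensions}\label{sec:d}

For $d\ge3$, products of three or more directions enter $P$, and the bound $k(u)\le C\tau\|u\|_2$ is lost. We recover it by using several ADI parameters, an idea that goes back to the iteration of Peaceman and Rachford \cite{PR55}. Here a doubly exponential sequence suffices.

Put $\epsilon_j=2^{-(4/3)^j}$ and let $J\ge0$ be minimal with $\epsilon_J\tau\|L\|\le1$. Since $\|L\|\le4d/h_{\min}^2$, we have $J=\cO(\log\log(1/h_{\min}))$ as $h_{\min}\to0$. Define
\begin{equation}\label{multi}
P^{-1}=\sum_{j=0}^Jw_j\prod_{i=1}^d(I+\theta\epsilon_j\tau L_i)^{-1},\qquad
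w_j=\frac{\epsilon_j^{3/2}}{\sum_{l=0}^J\epsilon_l^{3/2}} .
\end{equation}
As in the HV scheme, put $Q=2P^{-1}-P^{-1}(I+\frac12Z)P^{-1}$ and $R=I-QZ$. One step takes $2d(J+1)$ tridiagonal sweeps.

\begin{theorem}\label{thm:d}
Let $d\ge2$ be arbitrary. Let $\theta$ be sufficiently large, depending only on $d$ and the bounds for the coefficients. Then the scheme \eqref{multi} with the start-up \eqref{start} satisfies \eqref{main}.
\end{theorem}

\begin{proof}
The operator $P$ is a function $p(\xi_1,\dots,\xi_d)$ of the commuting nonnegative operators $\tau L_i$. Let $\xi=\sum_i\xi_i$, so that $\xi\le1/\epsilon_J$ on the joint spectrum. Then
\[
\sum_jw_je^{-\theta\epsilon_j\xi}\le\frac1p\le\sum_j\frac{w_j}{1+\theta\epsilon_j\xi}.
\]
The right inequality gives $p\ge\max\{1,c\theta\xi\}$ with an absolute constant $c$. The left one gives $p-1\le C\xi$ for $\xi\le2=1/\epsilon_0$. For $1/\epsilon_{j-1}<\xi\le1/\epsilon_j$ it gives
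\[
p\le e^\theta/w_j\le C\epsilon_j^{-3/2}=C\epsilon_{j-1}^{-2}\le C\xi^2 .
\]
Hence $(p-1)^2/p\le C\xi^2$ on the whole joint spectrum.

Redefine $\|u\|_\tau^2=(Pu,u)$, $H=2P-I-\frac12Z$ and $W=I+\frac12Z-P$. We have $\tau\|u\|_1^2\le(\tau+(c\theta)^{-1})\|u\|_\tau^2$. So \eqref{Abounds} gives \eqref{H} for large $\theta$ and small $\tau$. As before, $Q^{-1}=I+K+\frac12Z$ with $K=WH^{-1}W$. Moreover,
\[
\|(W-W^*)u\|_*\le C\tau\|u\|_1,\qquad
\|Wu\|_*\le\tfrac12\|Zu\|+\|P^{-1/2}(P-I)u\|\le C\tau\|u\|_2 .
\]
Put $k(u)^2=\|Wu\|_*^2+\tau^2\|u\|_1^2$. The last part of the proof of Proposition~\ref{prop:K} gives \eqref{K1} and \eqref{K2}. Proposition~\ref{prop:G} and the proof of \eqref{main} use only these bounds and Lemma~\ref{lem:A}.
\end{proof}

\section{Conclusion}

The favourable effect of Rannacher time stepping on the MCS scheme in the whole plane does not carry over to rectangles. For every nonzero correlation the Euler steps leave a corner singularity that reduces the order of the MCS and HV schemes, whatever fixed number of them is taken.

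The split start-up \eqref{start} avoids this and needs no two-dimensional solve. It gives both schemes the nonsmooth data estimate of the unsplit theory, for variable coefficients and arbitrary tensor grids. With restarts it gives order two in the maximum norm for Dirac data.

Our upper bounds concern the temporal error for uniformly parabolic equations with time-independent coefficients, and the spatial error has to be added to them. Degenerate equations, other boundary conditions and the unmodified schemes in dimension $d\ge3$ are not covered.

\end{document}
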